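\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\Fp}{\mathbf F_p}
\newcommand{\oW}{\overline W}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\bv}{\mathbf v}
\newcommand{\pf}{\noindent Proof: }

\begin{document}

\title{Linear systems attached to non-abelian inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garuti expressed the conductor of a cyclic cover of curves in characteristic
$p$ through the degree of a line bundle on a compactification of the Witt
vectors. For every finite $p$-group we construct a versal cover of smooth
projective rational varieties of the same kind. The degree always bounds the
highest ramification break, and we determine exactly when they are equal.
This answers a question of Elder and Keating. It also singles out the
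$p$-groups for which Garuti's formula holds unchanged: for odd $p$, those
whose elements of order $p$ are central.

If rational coefficients and a singular base are allowed, an ample divisor
computes the conductor for every finite group. In an appendix we show that,
for the Heisenberg group of order $p^3$, a smooth base with normal crossings
boundary must have dimension at least $p-2$.
\end{abstract}

\maketitle

Let $k$ be a perfect field of characteristic $p>0$, let $K=k((t))$ and let
$\Gamma$ be the absolute Galois group of $K$. We write $v$ for the valuation
of $K^{\mathrm{sep}}$ with $v(t)=1$, and put $\nu(f)=-v(f)$ and
$\theta=t\,d/dt$. The letter $F$ denotes the $p$-th power map on coordinates.

A cover of the germ $D=\mathrm{Spec}\,k[[t]]$ with finite group $G$, not
necessarily connected, is given by a continuous homomorphism
$\rho:\Gamma\to G$, up to conjugacy. Its highest break in the upper numbering
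(\cite{CL}, chap.~IV) is
$$
m(\rho)=\inf\{\kappa>0\ |\ \rho(\Gamma^\kappa)=1\},
$$
and the conductor of a ramified cover is $m(\rho)+1$.

Suppose we are given a right $G$-torsor over a variety $S$ and a point
$u\in S(K)$. A point $y$ above $u$ defines a homomorphism $\rho_u$ by
$\sigma y=y\rho_u(\sigma)$. If $\overline S$ is a compactification of $S$,
then $u$ extends to $D\to\overline S$. For a $\mathbf Q$-Cartier divisor $B$
supported outside $S$, we write $\deg u^\ast B$ for the multiplicity of
$u^\ast B$ at the closed point.

For $G=\mathbf Z/p^n\mathbf Z$, Garuti \cite{Ga} extended the
Artin--Schreier--Witt isogeny to a finite self-map of a tower of
$\mathbf P^1$-bundles, with boundary divisor $B_n$. He proved that
$$
m(\rho_u)=\deg u^\ast B_n=\max_{0\le i<n}\{p^{n-1-i}\nu_i\}
$$
when the components of the Witt vector $u$ have poles of orders $\nu_i$ prime
to $p$. Our purpose is to find out what becomes of this theorem for an
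arbitrary finite group.

\bigskip

Let first $G$ be a $p$-group. Fix a \emph{central $p$-series}, that is, a
strictly decreasing chain
$$
G=P_0\supset P_1\supset\dots\supset P_n=1,\qquad [G,P_i]P_i^p\subset P_{i+1}.
$$
Every $p$-group has one. We view $V_i=P_i/P_{i+1}$ both as a vector space and
as an affine space over $\Fp$, and put $W_r=V_0\times\dots\times V_{r-1}$.
If $g_1,g_2,\dots$ lift a basis of $V_i$, with $i\le n-2$, define
$q_i:V_i\otimes k\to V_{i+1}\otimes k$ by
$$
q_i\Big(\sum c_a\overline{g_a}\Big)=
\begin{cases}
\sum c_a^p\,\overline{g_a^p} & (p>2),\\[2pt]
\sum c_a^2\,\overline{g_a^2}+\sum_{a<b}c_ac_b\,\overline{[g_a,g_b]} & (p=2).
\end{cases}
$$
By Lemma~\ref{jennings} below, this does not depend on the $g_a$. We call the
series \emph{anisotropic} if no $q_i$ has a nontrivial zero over
$\overline{\mathbf F}_p$. For odd $p$, this just says that the linear maps
$V_i\to V_{i+1}$ induced by $g\mapsto g^p$ are injective.

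We shall construct a tower $\oW_n\to\dots\to\oW_1$ of smooth projective
rational varieties over $\Fp$ with the following properties.
\begin{enumerate}
\item $\oW_r$ contains $W_r$ as a dense open subset. The complement has normal
crossings and is the support of an effective divisor $B_r$, whose line bundle
is the tautological bundle $\mathcal O_{\oW_r}(1)$.
\item $G/P_r$ acts on $\oW_r$, freely on $W_r$. The quotient map is a finite
morphism $\Psi_r:\oW_r\to\oW_r$ with $\Psi_r^\ast B_r=pB_r$. The actions and
the maps $\Psi_r$ commute with the projections.
\end{enumerate}

For $u=(u_0,\dots,u_{n-1})\in W_n(K)$, let $\nu_i\ge0$ be the order of the pole
of the vector $u_i\in V_i\otimes K$, and let $\lambda_i\in V_i\otimes k$ be the
coefficient of $t^{-\nu_i}$ in $u_i$. Call $u$ \emph{reduced} if every $\nu_i$
is zero or prime to $p$. We write $m_r(\rho)$ for the highest break of $\rho$
modulo $P_r$.

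\begin{thm}\label{main}
Let $G$ be a finite $p$-group with a central $p$-series. Every
$\rho:\Gamma\to G$ is of the form $\rho_u$ for a reduced $u\in W_n(K)$.
For every $u\in W_n(K)$ and $1\le r\le n$,
$$
m_r(\rho_u)\ \le\ \deg u^\ast B_r=\max_{0\le i<r}\{p^{r-1-i}\nu_i\}.
$$
When the maximum is positive, equality holds if and only if it is attained at
an index $i$ such that
$$
p\nmid\nu_i\qquad\text{and}\qquad q_{r-2}\circ\dots\circ q_i(\lambda_i)\ne0,
$$
the composite being the identity for $i=r-1$. In particular, if the series is
anisotropic, equality holds for every reduced $u$.
\end{thm}

The congruence filtration of $\ker(GL_d(\mathbf Z/p^{n+1})\to GL_d(\Fp))$ is
anisotropic for odd $p$. So is that of
$\ker(GL_d(\mathbf Z/2^{n+2})\to GL_d(\mathbf Z/4))$. Thus Garuti's formula holds
for groups of arbitrarily large nilpotency class.

The following consequence concerns all $p$-groups. Elder and Keating proved it
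under the hypothesis $\nu_{i+1}>M\nu_i$, for a constant $M$ depending on the
group and the series. They asked whether one can take $M=p$ (\cite{EK2}, end
of \S4). Cyclic groups show that no smaller constant works in general.

\begin{cor}\label{EK}
Suppose that $|P_i/P_{i+1}|=p$ for all $i$. Let $\nu_0,\dots,\nu_{n-1}$ be
positive integers prime to $p$ with $\nu_{i+1}>p\nu_i$. Then $K$ has a totally
ramified $G$-extension whose upper breaks are the $\nu_i$ and whose
ramification subgroups are the $P_i$.
\end{cor}

Anisotropy is also necessary for the formula, whatever cover one uses.

\begin{thm}\label{converse}
Let $k$ be algebraically closed, and let $G=P_0\supset\dots\supset P_n=1$ be
any strictly decreasing chain of normal subgroups of a $p$-group. The
following are equivalent:
\begin{enumerate}
\item[(a)] There is a $G$-torsor over a product of $n$ vector spaces such that
every $\rho$ comes from a reduced $u$, and
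$m_r(\rho_u)=\max_{i<r}\{p^{r-1-i}\nu_i\}$ for all $r$ and all reduced $u$.
\item[(b)] For all $\rho$ and $0\le r<n$, either $m_{r+1}(\rho)=p\,m_r(\rho)$,
or $m_{r+1}(\rho)$ is an integer prime to $p$ and larger than $p\,m_r(\rho)$.
\item[(c)] The chain is an anisotropic central $p$-series.
\end{enumerate}
For odd $p$, such a chain exists if and only if $G$ is \emph{$p$-central},
i.e.\ all its elements of order $p$ are central.
\end{thm}

For the remaining groups we keep only the geometric half of the formula. A
\emph{conductor model} for a finite group $G$ consists of a normal projective
$k$-variety $\overline S$, a $G$-torsor over a dense open subset $S$, and a
$\mathbf Q$-Cartier divisor $B$ supported outside $S$, such that
$$
m(\rho)=\min\{\deg u^\ast B\ |\ u\in S(K),\ \rho_u\text{ conjugate to }\rho\}
$$
for every $\rho:\Gamma\to G$.

\begin{thm}\label{all}
Every finite group $G$ has a conductor model with $B$ ample, defined over
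$\Fp$ and independent of $k$. If $p$ is odd and $k$ is algebraically closed,
the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has a conductor model in which $B$ is a Cartier divisor.
\item[(b)] $m(\rho)$ is an integer for every $\rho:\Gamma\to G$.
\item[(c)] $G$ has a normal $p$-complement and its Sylow $p$-subgroups are
$p$-central.
\end{enumerate}
If $G$ is a $p$-group, it suffices to test (b) on surjective $\rho$.
\end{thm}

The base of the model that we construct for a general group is only normal,
and its dimension is large. One cannot have both smoothness and the dimension
$\log_p|G|$ of Theorem~\ref{main}:

\begin{thm}\label{heis}
Let $p$ be odd, $k$ algebraically closed and $G$ the Heisenberg group of order
$p^3$. Suppose that, in a conductor model for $G$, the variety $\overline S$ is
smooth and $\overline S\setminus S$ is a strict normal crossings divisor. Then
$\dim S\ge p-2$. In particular, for $p\ge7$, no projective compactification of
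the Lang isogeny of the unitriangular $3\times3$ matrices is a conductor model.
\end{thm}

For $p=2$ we do not determine the groups satisfying (b) in Theorem~\ref{all}.
The answer is different: by \cite{El}, dihedral extensions of degree $8$ have
integral breaks, while quaternion extensions need not.

\bigskip

The numerical formula for cyclic groups goes back to Schmid \cite{Sc}; see also
\cite{Br} and \cite{EK3}. Versal covers of affine spaces for all $p$-groups are
due to Saltman \cite{Sa}, and Elder and Keating \cite{EK2} computed the breaks
of their specializations when the pole orders grow fast enough. What we add to
Saltman's construction is a control of the weights of the equations.
Non-abelian breaks have been computed by Abrashkin \cite{Ab} in nilpotency
class less than $p$, by Elder \cite{El} in degree $p^3$, and by Imai \cite{Im}
for unitriangular matrices of size at most $p+2$. For odd $p$, Elder and
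Keating \cite{EK1} showed that only abelian inertia groups force \emph{all}
breaks to be integers. Theorem~\ref{all} settles the same question for the
highest break.

Three ideas in the proof of Theorem~\ref{main} are borrowed. The filtration of
the group algebra is of Jennings' type \cite{Je}. Testing a break by splitting
the cover over a disc is the point of view of Abbes and Saito \cite{AS}. The
differential form which decides equality is, for cyclic groups, Kato's refined
Swan conductor \cite{Ka}.

\bigskip
\bigskip

Fix a central $p$-series. The varieties depend only on the spaces $V_i$.

\begin{defn}
Let $\oW_0=\mathrm{Spec}\,\Fp$, with trivial $\mathcal O(1)$, and let
$$
\oW_{r+1}=\mathbf P\big((V_r^\vee\otimes\mathcal O_{\oW_r})\oplus
\mathcal O_{\oW_r}(p)\big),
$$
with its tautological quotient bundle $\mathcal O_{\oW_{r+1}}(1)$.
\end{defn}

In homogeneous coordinates, $\oW_r$ is the quotient of the space of
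$(T_i,Y_i)_{i<r}$, with $(T_i,Y_i)\in(\mathbf A^1\times V_i)\setminus\{0\}$, by
$\mathbb G_{\mathrm m}^r$. Here $(s_i)$ multiplies $Y_i$ by $s_i$ and $T_i$ by
$s_i/s_{i-1}^p$, with $s_{-1}=1$. Put
$$
\tau_i=T_0^{p^i}T_1^{p^{i-1}}\cdots T_i,\qquad y_i=Y_i/\tau_i .
$$
The $y_i$ identify the locus where no $T_i$ vanishes with $W_r$. We let $B_r$ be
the divisor of the section $\tau_{r-1}$ of $\mathcal O_{\oW_r}(1)$. This gives
property (1).

\begin{lemma}\label{degree}
For $u\in W_n(K)$, we have $\deg u^\ast B_r=\max_{i<r}\{p^{r-1-i}\nu_i\}$.
\end{lemma}

\pf Put $M_{-1}=0$ and $M_i=\max\{pM_{i-1},\nu_i\}$. The coordinates
$T_i=t^{M_i-pM_{i-1}}$ and $Y_i=t^{M_i}u_i$ are integral and do not both vanish
at $t=0$. They describe the extension of $u$ to $D$, and
$\tau_{r-1}=t^{M_{r-1}}$. \qed

\bigskip

The action of $G$ will come from its group algebra. Choose elements $g_a$
lifting bases of $V_0,\dots,V_{n-1}$, in this order. If $g_a$ belongs to the
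basis of $V_i$, give it the \emph{weight} $w_a=p^i$, and give the same weight to
the corresponding coordinate $y_a$ on $W_n$. Subscripts $a,b$ will refer to
these scalar coordinates, and $i,j$ to the vector components. For a
multi-index $\alpha$ with $0\le\alpha_a<p$, put
$$
e_a=g_a-1,\qquad e_\alpha=\prod_a e_a^{\alpha_a},\qquad
w_\alpha=\sum_a\alpha_aw_a,\qquad |\alpha|=\sum_a\alpha_a .
$$
Let $I_w\subset\Fp[G]$ be the span of the products $(h_1-1)\cdots(h_s-1)$ with
$h_l\in P_{i_l}$ and $\sum p^{i_l}\ge w$. This is a multiplicative filtration.
It is finite, because the augmentation ideal $I_1$ is nilpotent.

\begin{lemma}\label{jennings}
The $e_\alpha$ with $w_\alpha\ge w$ form a basis of $I_w$. The map
$g\mapsto g-1$ embeds $\mathfrak g=\bigoplus V_i$ in $\gr\Fp[G]$, with $V_i$ in
weight $p^i$, and the $p$-th power map of $\gr k[G]$ restricts to $q_i$ on
$V_i\otimes k$. For odd $p$, the algebra $\gr\Fp[G]$ is commutative.
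\end{lemma}

\pf The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that $g\mapsto g-1$ induces
linear maps $V_i\to\mathrm{gr}_{p^i}$. Their images generate the graded algebra.
We also have
$$
(g-1)^p=g^p-1,\qquad gh-hg=([g,h]-1)hg .
$$
If $g\in P_i$ and $h\in P_j$ with $i\le j$, then $[g,h]\in P_{j+1}$. Moreover
$p^{j+1}\ge p^i+p^j$, with equality only if $p=2$ and $i=j$. Hence the $p$-th
powers and the commutators of the classes $\bar e_a$ are linear combinations of
such classes, and the commutators vanish for odd $p$.

By induction on the length of a word, the $\bar e_\alpha$ span $\gr\Fp[G]$.
There are $|G|$ of them, so they form a basis. The same identities give the
formula for the $p$-th power. \qed

\medskip

Let $E=\Fp[G]/I_{p^{n-1}+1}$, and let $U$ be the unipotent algebraic group of
elements $1+\sum x_\alpha e_\alpha$ of $E$, the sum being over
$0<w_\alpha\le p^{n-1}$. Its group law has the form
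\begin{equation}\label{law}
x_\alpha(XX')=x_\alpha(X)+x_\alpha(X')+
\sum_{\substack{\beta,\gamma\ne0\\ w_\beta+w_\gamma\le w_\alpha}}
c^\alpha_{\beta\gamma}\,x_\beta(X)\,x_\gamma(X').
\end{equation}
Consequently $x_\alpha(X^{-1})+x_\alpha(X)$ is a polynomial of weight at most
$w_\alpha$ in the $x_\beta(X)$ with $w_\beta<w_\alpha$.

The element $\prod g_a^{c_a}$, with $0\le c_a<p$, has coordinates
$x_\alpha=\prod\binom{c_a}{\alpha_a}$. So $G$ is the closed subgroup of $U$
defined by
\begin{equation}\label{eqG}
x_a^p-x_a=0,\qquad x_\alpha-\prod_a\binom{x_a}{\alpha_a}=0\quad(|\alpha|\ge2).
\end{equation}
The Witt vectors will be replaced by a $G$-stable subvariety of $U$. We do not
claim that it is a subgroup.

\begin{prop}\label{slice}
There is a morphism $X:W_n\to U$ over $\Fp$, written
$X(y)=1+\sum x_\alpha(y)e_\alpha$, such that:
\begin{enumerate}
\item[(i)] $x_a(y)=y_a$, and $x_\alpha(y)$ has weight at most $w_\alpha$;
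\item[(ii)] the image of $X$ is stable under right multiplication by $G$;
\item[(iii)] if $x_\alpha^0$ is the part of weight $w_\alpha$ of $x_\alpha(y)$ and
$X^0=1+\sum x^0_\alpha\bar e_\alpha$, then the $\gr E$-valued form
$(X^0)^{-1}dX^0$ takes its values in $\mathfrak g$.
\end{enumerate}
\end{prop}

\pf Let $R\subset\mathcal O(U)[T]$ be the polynomial ring generated by $T$ and
the $\tilde x_\alpha=T^{w_\alpha}x_\alpha$. It is graded by the degree in $T$;
let $\mathfrak m$ be its irrelevant ideal. By (\ref{law}),
$\mathcal U=\mathrm{Spec}\,R$ is a group scheme over $\Fp[T]$. Its fibre at
$T=1$ is $U$, and its fibre at $T=0$ is the analogous group for $\gr E$.

Multiply the equations (\ref{eqG}) by $T^{pw_a}$ and $T^{w_\alpha}$
respectively. We obtain homogeneous elements
$\tilde x_a^p-T^{(p-1)w_a}\tilde x_a$ and $f_\alpha$ of $R$, with
$f_\alpha\equiv\tilde x_\alpha\bmod\mathfrak m^2$. Let $J$ be the ideal they
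generate. Then $R/J$ is free of rank $|G|$ over $\Fp[T]$. So
$\mathcal G=\mathrm{Spec}\,R/J$ is the schematic closure of its restriction to
$T\ne0$, and is therefore a finite flat subgroup scheme of $\mathcal U$. The
equations show that the tangent space of its fibre at $T=0$ is $\mathfrak g$.

The group scheme $\mathcal G$ acts freely on $\mathcal U$ by right translations.
Invariance can be tested after inverting $T$, so the ring of invariants is the
graded subring $R^G$. For a free action of a finite locally free group scheme
on an affine scheme, the map to the spectrum of the invariants is a torsor
(\cite{SGA3}, exp.~V, 4.1). Thus
$$
\mathcal U\times_{\Fp[T]}\mathcal G\simeq\mathcal U\times_{R^G}\mathcal U .
$$
Restricting the first factor to the unit section, we see that $J$ is generated
by the kernel of $R^G\to\Fp[T]$. Hence $J/\mathfrak mJ$ is spanned by the classes
of homogeneous invariants. For each $\alpha$ with $|\alpha|\ge2$ we can thus
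find $z_\alpha\in R^G$, homogeneous of degree $w_\alpha$, with
$z_\alpha\equiv f_\alpha\bmod\mathfrak mJ$. In particular
$z_\alpha\equiv\tilde x_\alpha\bmod\mathfrak m^2$.

By the graded Nakayama lemma, $T$, the $\tilde x_a$ and the $z_\alpha$ generate
$R$. By a dimension count they are algebraically independent. So the subscheme
$\mathcal W$ defined by the $z_\alpha$ is an affine space with coordinates
$T,\tilde x_a$. It is $\mathcal G$-stable, and on it each $\tilde x_\alpha$ is a
homogeneous polynomial of degree $w_\alpha$ in these coordinates.

Setting $T=1$ gives $X$, with (i) and (ii). Setting $T=0$ gives the image
$\mathcal W_0$ of $X^0$. By stability, the tangent space of $\mathcal W_0$ at a
point $x$ contains $x\mathfrak g$. The two have the same dimension, so they are
equal. This is (iii). \qed

\medskip

The algebra attached to $G/P_r$ is $E/I_{p^{r-1}+1}$. The image of $X$ in it
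involves only $y_0,\dots,y_{r-1}$ and again satisfies (i)--(iii). We shall use no
other property of $X$. So everything below applies at all levels $r$,
compatibly with the projections, and it is enough to prove
Theorem~\ref{main} for $r=n$.

Define a free action of $G$ on $W_n$, and an invariant map $\Psi_n:W_n\to W_n$, by
$$
X(yg)=X(y)g,\qquad \Psi_n(y)_a=x_a\big(X(Fy)X(y)^{-1}\big).
$$
By (\ref{law}) and (i),
\begin{equation}\label{tri}
\begin{aligned}
(yg)_i&=y_i+\gamma_i(g;y_0,\dots,y_{i-1}),\\
\Psi_n(y)_i&=Fy_i-y_i+c_i(y_0,\dots,y_{i-1}),
\end{aligned}
\end{equation}
where $\gamma_i$ has weight less than $p^i$ and $c_i$ has weight less than
$p^{i+1}$. Thus $\Psi_n$ is a tower of Artin--Schreier covers. It is finite
\'etale of degree $|G|$, hence a $G$-torsor.

\begin{prop}\label{extend}
The action and the map $\Psi_n$ extend to $\oW_n$ and have property (2). Every
$\rho:\Gamma\to G$ equals $\rho_u$ for some reduced $u\in W_n(K)$.
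\end{prop}

\pf The exponent of $T_l$ in the denominator of a monomial of weight $w$ in the
$y_a$ is at most $w/p^l$. So, if $f(y_0,\dots,y_{i-1})$ has weight at most
$sp^i$, then $\tau_i^sf$ is $T_i^s$ times a polynomial in the $T_j,Y_j$ with
$j<i$. The maps (\ref{tri}) are therefore given by the polynomial formulas
\begin{align*}
(T_i,Y_i)&\longmapsto(T_i,\ Y_i+\tau_i\gamma_i),\\
(T_i,Y_i)&\longmapsto(T_i^p,\ FY_i-\tau_i^{p-1}Y_i+\tau_i^pc_i).
\end{align*}
For $T_i=0$ the values are $(0,Y_i)$ and $(0,FY_i)$. Hence both formulas define
morphisms on all of $\oW_n$, and $\Psi_n^\ast B_n=pB_n$.

On the fibres of each projection, the second map is given by forms of degree
$p$ without common zero. By induction $\Psi_n$ is quasi-finite, hence finite.
The induced map $\oW_n/G\to\oW_n$ is finite and birational onto a normal
variety, so it is an isomorphism.

Given $\rho$, suppose that $y_0,\dots,y_{i-1}$ have been found over
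$K^{\mathrm{sep}}$, with $\sigma y=y\rho(\sigma)$ in $W_i$. Then
$\sigma\mapsto\gamma_i(\rho(\sigma);y_0,\dots,y_{i-1})$ is a cocycle with values
in $V_i\otimes K^{\mathrm{sep}}$. By the additive Hilbert 90, it equals
$\sigma y_i-y_i$ for some $y_i$. The vector $u_i=\Psi_n(y)_i$ is then defined
over $K$. Subtracting $b\in V_i\otimes K$ from $y_i$ replaces $u_i$ by
$u_i-Fb+b$. As $k$ is perfect, we can lower $\nu_i$ in this way as long as it is
a positive multiple of $p$. \qed

\bigskip

We turn to the conductor. Extending $k$ changes neither the breaks nor the
$\nu_i$, so we take $k$ algebraically closed. Let $u\in W_n(K)$ and put
$$
M=\max_i\{p^{n-1-i}\nu_i\},\qquad \mu=M/p^{n-1}.
$$
If $M=0$, the cover is unramified. Assume $M>0$, so that
$\mu=\max_a\nu(u_a)/w_a$.

Let $\bar u_a$ be the term of $u_a$ in $t^{-\mu w_a}$; it is zero if
$\mu w_a\notin\mathbf Z$. The component of weight $w$ of $X^0(\bar u)$ is a
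multiple of $t^{-\mu w}$. By (iii) we can write
$$
\xi:=X^0(\bar u)^{-1}\,\theta X^0(\bar u)=\sum_{j=0}^{n-1}\xi_j\,t^{-\mu p^j},
\qquad\xi_j\in V_j\otimes k .
$$

\begin{lemma}\label{symbol}
Let $i\ge0$ be the least index such that $p^i\mu$ is an integer, and let
$\lambda$ be the coefficient of $t^{-p^i\mu}$ in $u_i$. Then
$$
\xi_{n-1}=-(p^i\mu)\cdot q_{n-2}\circ\dots\circ q_i(\lambda).
$$
\end{lemma}

\pf By (i), and by (iii) at the origin, the linear part of $X^0$ is
$\sum y_a\bar e_a$. Since $\bar u_j=0$ for $j<i$, we have
$X^0(\bar u)=1+\lambda t^{-p^i\mu}$ up to terms of weight larger than $p^i$. So
$\xi_i=-(p^i\mu)\lambda$.

On $\gr E\otimes k[t^{-1}]$, the operator $\theta+\xi$ is conjugate to $\theta$
by multiplication by $X^0(\bar u)$. As $\theta^p=\theta$, it follows that
$(\theta+\xi)^p=\theta+\xi$. On the other hand
$$
(\theta+\xi)^p=\theta^p+\xi^p+\theta^{p-1}(\xi).
$$
This is immediate for $p=2$. For odd $p$ it is Jacobson's formula in a
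commutative algebra. Hence $\xi=\xi^p+\theta^{p-1}(\xi)$.

Take the components of weight $p^{j+1}$, for $i\le j\le n-2$. The last term
contributes nothing, because $p$ divides $\mu p^{j+1}$. A sum of $p$ powers of
$p$ equals $p^{j+1}$ only if all of them equal $p^j$. So
$\xi_{j+1}=\xi_j^p=q_j(\xi_j)$, and the formula follows. \qed

\begin{prop}\label{bound}
We have $m(\rho_u)\le M$, with equality if and only if $\xi_{n-1}\ne0$.
\end{prop}

\pf Choose $y$ with $\Psi_n(y)=u$. Put $L=K(y)=k((\pi))$ and
$H=\mathrm{Gal}(L/K)$, and write $X$ for $X(y)$. Then
$\rho_u(\sigma)=X^{-1}\sigma(X)$, and $\rho_u$ is injective on $H$. The element
$\Lambda=F(X)X^{-1}$ lies in $U(K)$.

\smallskip
\emph{Step 1: the size of $X$ and $\Lambda$.} Let $\mu'=\max_a\nu(y_a)/w_a$. It
is positive, since $u$ is not integral. By (\ref{tri}) we have
$\nu(u_a-y_a^p)<pw_a\mu'$. Hence $\mu=p\mu'$, and
\begin{equation}\label{size}
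\nu(y_a)\le\mu w_a/p,\qquad\nu(u_a-y_a^p)<\mu w_a .
\end{equation}
For elements of $E$ with coefficients in a valued ring, put
$$
\bv\Big(\sum b_\alpha e_\alpha\Big)=\min_\alpha\{v(b_\alpha)+\mu w_\alpha\}.
$$
By Lemma~\ref{jennings}, $\bv(xx')\ge\bv(x)+\bv(x')$. From (\ref{size}) and (i)
we get
$$
\bv(X-1)>0,\qquad\bv(X(u))\ge0,\qquad\bv(F(X)-X(u))>0 .
$$
Inverses in $U$ are finite geometric series. It follows that
$\bv(X^{-1}-1)>0$, that $\bv(\Lambda-X(u))>0$ and that
$\bv(\Lambda^{\pm1})\ge0$.

On the subring $\{\bv\ge0\}$ of $E\otimes K$, keep only the term in
$t^{-\mu w_\alpha}$ of the coefficient of each $e_\alpha$. This is a ring
homomorphism to $\gr E\otimes k[t^{-1}]$ which commutes with $\theta$. It sends
$X(u)$, and hence $\Lambda$, to $X^0(\bar u)$. So it sends
$\Lambda^{-1}\theta\Lambda$ to $\xi$.

\smallskip
\emph{Step 2: moving $\pi$ in a disc.} Let $\varphi,\psi$ be the Herbrand
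functions of $L/K$. Then $l=\psi(M)$ is a positive integer (\cite{CL}, IV,
prop.~13), and $H_l=H^M$. Extend $v$ to $k[Z]((\pi))$, trivially on $k[Z]$. Let
$$
\iota:L\longrightarrow k[Z]((\pi)),\qquad\iota(\pi)=\pi(1+\pi^lZ)
$$
be the continuous $k$-homomorphism, and put $z=\iota(t)/t-1$.

Write $t=f(\pi)$ with $f\in k[[S]]$. By Weierstrass preparation, $f(S)-t$ is
$\prod_{\sigma\in H}(S-\sigma\pi)$ times a unit of $\mathcal O_L[[S]]$. We
substitute $S=\iota(\pi)$. Let $i(\sigma)$ be the $\pi$-adic order of
$\sigma\pi/\pi-1$. The factor $\iota(\pi)-\sigma\pi$ has $\pi$-adic order
$1+\min\{l,i(\sigma)\}$. Its leading coefficient has degree one in $Z$ if
$\sigma\in H_l$, and is constant otherwise. Since
$\sum_\sigma\min\{l,i(\sigma)\}=|H|\varphi(l)$ (\cite{CL}, IV, lemme~3), we find
\begin{equation}\label{disc}
v(z)=M,\qquad t^{-M}z\equiv Q(Z)\bmod\pi,\qquad\deg Q=|H_l|,
\end{equation}
for some $Q\in k[Z]$.

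\smallskip
\emph{Step 3: comparing $X$ and $\iota(X)$.} Put $\Delta=X^{-1}\iota(X)$. From
$F(X)=\Lambda X$ we get
$$
F(\Delta)\Delta^{-1}=1+X^{-1}\Lambda^{-1}(\iota(\Lambda)-\Lambda)X .
$$
For $b\in K$ we have $\iota(b)=b(t+tz)$, so
$v(\iota(b)-b-z\,\theta b)\ge v(b)+2M$. Together with Step 1, this gives
$$
\bv\big(F(\Delta)\Delta^{-1}-1-z\,\Lambda^{-1}\theta\Lambda\big)>M .
$$
In $E$ we have $\mu w_\alpha\le M$, with equality only in the top weight
$p^{n-1}$. So the coordinates of $F(\Delta)\Delta^{-1}$ lie in $k[Z][[\pi]]$, and
its reduction modulo $\pi$ is $1+\xi_{n-1}Q(Z)$.

By (\ref{law}) and induction on the weight, each coordinate of $\Delta$ solves
an Artin--Schreier equation with integral right hand side. Hence $\Delta$ is
integral too. Let $\bar\Delta\in U(k[Z])$ be its reduction. Elements of top
weight annihilate $I_1$ in $E$, and $\iota$ is the identity at $Z=0$. Therefore
\begin{equation}\label{AS}
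F(\bar\Delta)-\bar\Delta=\xi_{n-1}Q(Z),\qquad\bar\Delta(0)=1 .
\end{equation}

For $\sigma\in H_l$, write $\sigma\pi=\pi(1+\pi^lb_\sigma)$ with
$b_\sigma\in k[[\pi]]$. The substitution $Z=b_\sigma$ turns $\iota$ into $\sigma$,
and $\Delta$ into $\rho_u(\sigma)$. Reducing modulo $\pi$, we obtain
$$
\rho_u(\sigma)=\bar\Delta(b_\sigma(0)).
$$
If $\sigma\in H_{l+1}$, then $b_\sigma(0)=0$, so $\sigma=1$. This proves
$m(\rho_u)\le M$.

If $\xi_{n-1}=0$, then (\ref{AS}) forces $\bar\Delta=1$. So $H_l=1$ and
$m(\rho_u)<M$. If $\xi_{n-1}\ne0$, some coordinate of (\ref{AS}) shows that $Q$
is a scalar multiple of $h^p-h$ for some $h\in k[Z]$. Then $p$ divides
$\deg Q=|H_l|$, and $m(\rho_u)=M$. \qed

\medskip

An index $i$ with $\nu_i=p^i\mu$ and $p\nmid\nu_i$ is necessarily the index of
Lemma~\ref{symbol}, and $\lambda$ vanishes there unless $\nu_i=p^i\mu$. So
Theorem~\ref{main} follows from Lemmas~\ref{degree} and \ref{symbol} and
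Propositions~\ref{extend} and \ref{bound}.

To recover the setting of \cite{Ga}, write
$\Fp[\mathbf Z/p^n\mathbf Z]=\Fp[N]/(N^{p^n})$, with the Artin--Hasse exponential
$\mathrm{AH}(N)$ as generator of the group. One can then take for $X$ the
homomorphism $y\mapsto\prod\mathrm{AH}(y_iN^{p^i})$ on Witt vectors, after a
change of coordinates $y_i\mapsto y_i+f_i(y_0,\dots,y_{i-1})$ with $f_i$ of
weight at most $p^i$. Such a change affects neither $M$ nor the coefficient
$\lambda$ of Lemma~\ref{symbol}, and $\Psi_n$ becomes $F-1$.

\medskip

\noindent\textbf{Proof of Corollary \ref{EK}.}
Take $u_i=t^{-\nu_i}$. Theorem~\ref{main} gives $m_r(\rho_u)=\nu_{r-1}$, so
$\rho_u(\Gamma^\kappa)\subset P_r$ if and only if $\kappa>\nu_{r-1}$. By
descending induction on $i$, we get $\rho_u(\Gamma^\kappa)=P_i$ for
$\nu_{i-1}<\kappa\le\nu_i$, where $\nu_{-1}=0$. \qed

\bigskip

For the converse statements we need covers whose highest break is of the wrong
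kind. The next lemma is proved in the appendix. Its proof, like the one that
follows it, uses the fact that $\Gamma$ has $p$-cohomological dimension at most
one, so that homomorphisms from $\Gamma$ lift through surjections of
$p$-groups.

\begin{lemma}\label{twist}
Let $k$ be algebraically closed, and let $N$ be a non-central normal subgroup
of exponent $p$ of a $p$-group $G$. For every large $e\equiv1\bmod p$ there is a
surjection $\rho_e:\Gamma\to G$, whose reduction modulo $N$ does not depend on
$e$, such that $m(\rho_e)=e+1/p$ if $p$ is odd, and $m(\rho_e)=e+1$ if $p=2$.
\end{lemma}

We also use a theorem of Alperin \cite{Al}. Let $p$ be odd and let $N$ be
maximal among the elementary abelian normal subgroups of a $p$-group; then
every element of order $p$ which centralizes $N$ lies in $N$. Consequently:
\begin{itemize}
\item[$(\ast)$] for odd $p$, a $p$-group whose elementary abelian normal
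subgroups are all central is $p$-central.
\end{itemize}

\noindent\textbf{Proof of Theorem \ref{converse}.}
Theorem~\ref{main} gives (c)$\Rightarrow$(a). Under (a) we have
$m_{r+1}=\max\{pm_r,\nu_r\}$, which gives (b).

Assume (b). It passes to $G/P_{r+1}$; consider the normal subgroup
$N=P_r/P_{r+1}$ of this group. If $N$ had an element of order $p^2$, the Witt
vector $(1/t,0)$ would give $m_r=0$ and $m_{r+1}=p$. So $N$ has exponent $p$. If
$N$ were not central, Lemma~\ref{twist} would give covers with $m_r$ fixed, and
with $m_{r+1}$ arbitrarily large and not an integer prime to $p$. Hence the
chain is a central $p$-series.

Suppose that $q_i(\lambda)=0$ with $\lambda\ne0$. Take $u_i=\lambda/t$ and all
other components zero. Theorem~\ref{main} gives $m_{i+1}=1$ and $m_{i+2}<p$,
contrary to (b). This proves (c).

Now let $p$ be odd. In an anisotropic series the elements of order $p$ lie in
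$P_{n-1}$, so they are central. Conversely, let $G$ be $p$-central and
$\Omega=\{g\,|\,g^p=1\}$. Then $G/\Omega$ is $p$-central. This is due to Buckley
\cite{Bu}, and can be seen as follows. If $N/\Omega$ is an elementary abelian
normal subgroup of $G/\Omega$, then $[N,N]$ is central of exponent dividing $p$.
So $g\mapsto g^p$ is an injective $G$-equivariant homomorphism
$N/\Omega\to\Omega$. Hence $N/\Omega$ is central, and $(\ast)$ applies.

By induction, $G/\Omega$ has an anisotropic series. Its inverse image in $G$,
followed by $1$, is anisotropic. \qed

\bigskip

For an arbitrary finite group, we measure the conductor by means of elements of
trace one. Here $k$ is again any perfect field. Let $L/K$ be a finite Galois
extension with group $H$. For a subgroup $C\subset H$, put
$$
\mathrm d(C)=\min\Big\{\nu(x)\ \Big|\ x\in L,\ \sum_{\sigma\in C}\sigma x=1\Big\}.
$$

\begin{lemma}\label{trace}
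The highest break of $L/K$ is
$\mathrm d(H)+\frac1{p-1}\max_C\mathrm d(C)$, where $C$ runs through the
subgroups of $H$ of order $1$ or $p$.
\end{lemma}

\pf Let $\pi$ be a uniformizer of $L$, let $e=|H_0|$ and $C_0=C\cap H_0$. For
$\sigma\in H_0$ define $i(\sigma)$ as above. The different of $L/L^C$ has
exponent $\delta=\sum(i(\sigma)+1)$, the sum being over $C_0\setminus\{1\}$. The
trace of $\pi^{-j}\mathcal O_L$ lies in the maximal ideal of $L^C$ if and only if
$j\le\delta-|C_0|$ (\cite{CL}, III, prop.~7 and IV, prop.~4). Hence
$$
\mathrm d(C)=\frac1e\sum_{\sigma\in C_0\setminus\{1\}}i(\sigma).
$$
If $L/K$ is tame, all terms vanish. Otherwise let $l>0$ be the last lower
break. The highest upper break is $\varphi(l)=\mathrm d(H)+l/e$. Since $H_l$
contains a subgroup of order $p$, we have $\max_C\mathrm d(C)=(p-1)l/e$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{all}.}
For a subgroup $C\subset G$, let $A_C$ be the affine space over $\Fp$ of
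functions $x$ on $G$ whose sum over every coset $gC$ is $1$. The group acts by
$(xg)(h)=x(gh)$. Let $A'$ be the product of the $A_C$ for all $C$ of order $p$.
(If $p\nmid|G|$, this factor is to be omitted.) Let $\mathbf P$ and $\mathbf P'$
be the projective closures of $A_G$ and $A'$, with hyperplanes at infinity
$\Pi$ and $\Pi'$.

Put $\overline S=(\mathbf P\times\mathbf P')/G$, and let $S$ be the image of the
locus in $A_G\times A'$ where $G$ acts freely. This locus is not empty, because
$A_G$ contains the characteristic functions of points. Taking norms, we see
that the ample invariant divisor $\Pi+\frac1{p-1}\Pi'$ is the pull-back of an
ample $\mathbf Q$-Cartier divisor $B$ on $\overline S$.

Let $\rho$ identify $H=\mathrm{Gal}(L/K)$ with a subgroup of $G$. The points $u$
inducing $\rho$ are the images of the $L$-points $(x,x')$ of the free locus
which satisfy $\sigma(x,x')=(x,x')\rho(\sigma)$. For such a point,
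$$
\deg u^\ast B=\nu(x)+\tfrac1{p-1}\nu(x'),
$$
where $\nu$ denotes the largest pole order of a coordinate.

Consider an $L$-point $x$ of $A_C$ with $\sigma(x(h))=x(\sigma h)$, and put
$C_g=H\cap gCg^{-1}$. The sum of $x$ over $gC$ is the $C_g$-trace of a sum of
values of $x$. So $\nu(x)\ge\max_g\mathrm d(C_g)$. This bound is attained. Indeed,
choose one $g$ in each double coset $HgC$, and an element $x_g$ of $C_g$-trace
one with $\nu(x_g)=\mathrm d(C_g)$. Put $x(\sigma g)=\sigma x_g$ for
$\sigma\in H$, and $x=0$ elsewhere.

By Lemma~\ref{trace}, the minimum of $\nu(x)+\frac1{p-1}\nu(x')$ over all
equivariant points is therefore $m(\rho)$. By Galois descent, these points are
the $K$-points of an affine space which becomes $A_G\times A'$ over $L$. So every
$t$-adic neighborhood of one of them is Zariski dense, and the minimum is also
attained in the free locus. This proves the first assertion.

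\smallskip
The implication (a)$\Rightarrow$(b) is clear. Assume (c), and let $N$ be the
normal $p$-complement. Wild inertia is a $p$-group, so $m(\rho)$ depends only on
$\rho$ modulo $N$. By Theorem~\ref{converse}, $G/N$ has an anisotropic series;
let $\oW_n$ be the corresponding variety. Take
$\overline S=(\oW_n\times\mathbf P)/G$, let $S$ be the image of the product of
$W_n$ with the free locus of $A_G$, and let $B$ be the pull-back of $B_n$ under
$\overline S\to\oW_n/G=\oW_n$. Theorem~\ref{main} and the density argument above
show that this is a conductor model. This proves (a).

Finally assume (b). By Lemma~\ref{twist} and $(\ast)$, the $p$-subgroups of $G$
are $p$-central. The homomorphisms of that lemma are surjective, which gives the
last assertion of the theorem.

Suppose that $G$ has no normal $p$-complement. By Frobenius' theorem
(\cite{Go}, 7.4.5), some element $c$ of order $\ell$ prime to $p$ normalizes a
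$p$-subgroup without centralizing it. As $p$ is odd, $c$ acts nontrivially on the
subgroup generated by its elements of order $p$ (\cite{Go}, 5.3.10), which here
is elementary abelian. So $G$ contains a subgroup
$\mathbf F_q\rtimes\langle c\rangle$, where $c$ acts by multiplication by some
$\zeta\ne1$. Write $\zeta=\eta^r$, with $\eta\in k$ a primitive $\ell$-th root of
unity and $r>0$ prime to $p$. The extension
$$
s^\ell=t,\qquad y^q-y=s^{-r}
$$
has this Galois group, $c$ acting by $(s,y)\mapsto(\eta s,\zeta^{-1}y)$. Its
highest break is $r/\ell$, which is not an integer since $\zeta\ne1$. This
contradiction proves (c). \qed

\bigskip
\bigskip

\appendix

\noindent
{\bf Appendix: Elementary computations with Heisenberg covers.}

\bigskip

It remains to prove Lemma~\ref{twist} and Theorem~\ref{heis}. From now on $k$ is
algebraically closed. We write $[f]$ for the Artin--Schreier character of
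$f\in K$. Write $f=f_0^p+f_1$, where $f_1$ has only exponents prime to $p$. Then
$[f]=[f_0+f_1]$, so
\begin{equation}\label{cyc}
m([f])\le\max\{\nu(\theta f),\,\nu(f)/p,\,0\},
\end{equation}
with equality if the first term exceeds the other two.

Let $\mathsf H$ be the group of unitriangular $3\times3$ matrices over $\Fp$.
Every $\mathsf H$-torsor over an affine scheme of characteristic $p$ is a
pull-back of the Lang isogeny. That is, it has equations
\begin{equation}\label{lang}
x^p-x=a,\qquad y^p-y=b,\qquad z^p-z=ay+c .
\end{equation}
We may add terms $h^p-h$ to $a$ and $b$, at the cost of changing $c$. We may
also add such a term to $c$ alone.

\begin{lemma}\label{H}
Let $\rho:\Gamma\to\mathsf H$ be given by (\ref{lang}), with $a,b,c\in K$. Put
$\beta=\max\{\nu(b),0\}$ and
$$
r=\nu(y\,\theta a+\theta c-a\,\theta b),\qquad
r_0=\max\Big\{\nu(a),\ \beta,\ \frac{\nu(ay+c)+(p-1)\beta}p\Big\}.
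$$
Then $m(\rho)\le\max\{r,r_0\}$, with equality if $r>r_0$.
\end{lemma}

\pf Put $f=ay+c$. Since $\theta y=-\theta b$, we have $r=\nu(\theta f)$. For
$\kappa>r_0$, the group $\Gamma^\kappa$ fixes $x$ and $y$, and acts on $z$ through
the character $[f]$ of $K'=K(y)$. If $K'=K$, we conclude by (\ref{cyc}).

Otherwise $K'/K$ has a break $\beta_0\le\beta$. For $\kappa>r_0$, the group
$\Gamma^\kappa$ is the ramification group of $K'$ of index
$\psi(\kappa)=p\kappa-(p-1)\beta_0$. Let $\pi$ be a uniformizer of $K'$. The
different has exponent $(p-1)(\beta_0+1)$, so $\pi\,df/d\pi$ has pole order
$pr-(p-1)\beta_0$ in $\pi$. The function $f$ has pole order
$p\nu(f)\le p\,\psi(r_0)$ in $\pi$. Now apply (\ref{cyc}) to $K'$. \qed

\medskip

\noindent\textbf{Proof of Lemma \ref{twist}.}
Choose $g\in N$ which is not central, but is central modulo $N\cap Z(G)$. Then
$$
h^{-1}gh=g\prod_jz_j^{\chi_j(h)}\qquad(h\in G),
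$$
for a nonempty family of independent elements $z_j\in N\cap Z(G)$ and nonzero
characters $\chi_j:G\to\Fp$.

Map $\Gamma$ onto the Frattini quotient of $G$ by characters $[\lambda/t]$, with
$\Fp$-independent constants $\lambda$, and lift to $\rho:\Gamma\to G$. Every
nonzero character $G\to\Fp$ then pulls back to some $[\lambda/t]$ with
$\lambda\ne0$. Write $\chi_j\rho=[\lambda_j/t]$.

For each $j$, consider (\ref{lang}) with $a=t^{-e}$ and $b=\lambda_j/t$. If $p$ is
odd, take $c=ab/2$, so that $\theta c=a\,\theta b$. If $p=2$, take $c=0$. In
Lemma~\ref{H} we have $r_0=e$, while $r=e+1/p$ for odd $p$ and $r=e+1$ for $p=2$.
So the highest break is $r$. (These values also appear in \cite{El} and, for odd
$p$, in \cite{EK1}, prop.~5.2.) The upper right entry $\zeta_j$ of this
representation satisfies
$$
\zeta_j(\sigma\tau)=\zeta_j(\sigma)+\zeta_j(\tau)+\alpha(\sigma)\,\chi_j\rho(\tau),
\qquad\alpha=[t^{-e}].
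$$
It follows that
$$
\rho_e(\sigma)=\rho(\sigma)\,g^{\alpha(\sigma)}\prod_jz_j^{\zeta_j(\sigma)}
$$
is a homomorphism, congruent to $\rho$ modulo $N$. The $z_j$ are commutators. So
a nonzero character $\chi:G\to\Fp$ pulls back under $\rho_e$ to
$[\lambda/t+\chi(g)t^{-e}]\ne0$, and $\rho_e$ is surjective. For
$\kappa>e>m(\rho)$, the restriction of $\rho_e$ to $\Gamma^\kappa$ is
$\prod z_j^{\zeta_j}$. Hence $m(\rho_e)=r$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{heis}.}
The plan is as follows. The inequality $m(\rho_u)\le\deg u^\ast B$ bounds the
poles of $da\wedge db$ on $\overline S$. On arcs where equality holds, this forces
the first $p-2$ derivatives of $a$ with respect to $b$ to be close to the values
of fixed rational functions on $S$. But these derivatives can be chosen freely.

Let $d=\dim S$. Cover $\overline S$ by finitely many affine charts with \'etale
coordinates $x_1,\dots,x_d$, in which the boundary is $x_1\cdots x_d=0$. Some
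$x_i$ may be units. Put $\partial_i=x_i\partial/\partial x_i$. Poles of
differential forms are measured in the basis formed from the $dx_i/x_i$. Exterior
derivation and contraction with $\partial_i$ do not increase them.

On the part of a chart lying in $S$, every function is uniquely
$f=\sum f_I^px^I$, with $I\in\{0,\dots,p-1\}^d$. Along a boundary component, the
pole order of $f$ is the largest pole order of these terms. That of $df$ is the
largest one with $I\ne0$. Replacing $f$ by $f-f_0^p+f_0$ finitely many times, we
can make $f_0$ regular. Then $f$ and $df$ have poles of the same orders. On each
chart we fix equations (\ref{lang}) for the torsor, with functions
$\mathsf a,\mathsf b,\mathsf c$ prepared in this way.

\smallskip
\emph{Step 1: the poles of $\mathsf a$ and $\mathsf b$ are bounded by $B$, and
those of $d\mathsf a\wedge d\mathsf b$ by $(1+1/p)B$.}
Let $\Sigma$ be a boundary component, say contained in $x_1=0$, and let $\beta$
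be its multiplicity in $B$. For large $e$ prime to $p$, consider the arc $u$
through a general point $P\in\Sigma$ given by
$$
x_1=t^e,\qquad x_j=x_j(P)(1+\epsilon_jt)\quad(j\ge2),
$$
with general $\epsilon_j\in k$. We have $\deg u^\ast B=e\beta$; in particular
$\beta\ge0$. A function with a pole of order $s$ along $\Sigma$ acquires a pole of
order $es$. A one-form with a pole of order $s$ acquires a pole of order $es$ or
$es-1$, measured in the basis $dt/t$.

If $\mathsf a$ or $\mathsf b$ had a pole of order $s>\beta$, then (\ref{cyc}) would
give $m(\rho_u)\ge es-1>e\beta$, which is excluded.

Suppose that $\omega=d\mathsf c-\mathsf a\,d\mathsf b$ has a pole of order
$s>(1+1/p)\beta$. Then the pole of $\mathsf c$ has order at most
$\max\{s,2\beta\}$. Apply Lemma~\ref{H} on the arc. As
$\nu(y\,\theta a)\le e(1+1/p)\beta$, we get, for large $e$,
$$
r\ \ge\ es-1\ >\ e\,\frac{\max\{s,2\beta\}+(p-1)\beta}p\ \ge\ r_0 .
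$$
Again $m(\rho_u)>e\beta$. So the poles of $\omega$ are bounded by $(1+1/p)B$, and
so are those of $d\mathsf a\wedge d\mathsf b=-d\omega$.

\smallskip
\emph{Step 2: derivatives on $S$.} For each chart and each $i$ such that
$\delta=\partial_i\mathsf b$ is nonzero, put
$$
\partial=\delta^{-1}\partial_i,\qquad\mathsf a_j=\partial^j\mathsf a,\qquad
\omega_j=d\mathsf a_j-\mathsf a_{j+1}\,d\mathsf b .
$$
Contraction with $\partial$ sends $d\mathsf a\wedge d\mathsf b$ to $-\omega_0$, and
$d\omega_j$ to $\omega_{j+1}$. Put $\eta_j=\delta^{2j+1}\omega_j$. Then
$\eta_{j+1}$ is the contraction of
$\delta\,d\eta_j-(2j+1)\,d\delta\wedge\eta_j$ with $\partial_i$. By Step 1 and
induction,
\begin{equation}\label{poles}
\text{the poles of $\delta^{2j+1}\omega_j$ on the chart are bounded by
$(j+1+1/p)B$.}
\end{equation}

Assume that $d<p-2$. For each of the finitely many choices of a chart and an
index $i$, there is then a nontrivial polynomial relation
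$\Phi(\mathsf a_1,\dots,\mathsf a_{p-2})=0$ over $k$. Give the $j$-th variable the
weight $1-j$, and let $\Phi^+$ be the part of highest weight of $\Phi$. Choose
$f\in k[t]$ of degree at most $p-2$ such that
$$
\Phi^+\big(f'(0),\dots,f^{(p-2)}(0)\big)\ne0
$$
for all these relations. Let $h\in k[t]$ be a primitive of $f$.

\smallskip
\emph{Step 3: a sequence of covers.} For a large multiple $e$ of $p$, consider
(\ref{lang}) with
$$
a=t^{-e}f(t),\qquad b=t^{1-e},\qquad c=t^{-2e}h(t).
$$
Here $\theta c=a\,\theta b$, and Lemma~\ref{H} bounds the highest break by
$(1+1/p)e$. So this cover is induced by an arc $u=u_e$ with
$\deg u^\ast B\le(1+1/p)e$. We let $e$ tend to infinity along a subsequence for
which these arcs lie in one chart. All limits are $t$-adic. Note that $\theta$
commutes with multiplication by $t^e$.

We have $\mathsf a(u)=a+g^p-g$ for some $g\in K$, and Step 1 gives
$\nu(g)\le e(p+1)/p^2$. So $t^e\theta g\to0$. The same applies to $\mathsf b$. Hence
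\begin{equation}\label{start}
\theta\big(t^e\mathsf a(u)\big)\to tf'(t),\qquad
\theta\big(t^e\mathsf b(u)\big)\to t .
\end{equation}
Now $\theta(\mathsf b(u))=\sum_i(\partial_i\mathsf b)(u)\,\theta x_i(u)/x_i(u)$, and
the quotients $\theta x_i(u)/x_i(u)$ are integral. So there is an $i$ for which
$\nu(\delta(u))\ge e-1$. Passing to a further subsequence, we fix $i$.

Put $\hat a_j=t^{(1-j)e}\mathsf a_j(u)$ and $\hat b=t^e\mathsf b(u)$. By
(\ref{poles}),
\begin{align*}
\nu\big(\theta\hat a_j-\hat a_{j+1}\theta\hat b\big)
&\le\Big(j+1+\frac1p\Big)\Big(1+\frac1p\Big)e-(2j+1)(e-1)-(1-j)e\\
&=\Big(\frac{j+2}p+\frac1{p^2}-1\Big)e+2j+1 .
\end{align*}
For $j\le p-3$ this tends to $-\infty$. Starting from (\ref{start}), we obtain by
induction that $\hat a_j\to f^{(j)}(t)$ for $1\le j\le p-2$.

Let $w$ be the weight of $\Phi^+$. Then
$$
0=t^{we}\,\Phi\big(\mathsf a_1(u),\dots,\mathsf a_{p-2}(u)\big)
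\longrightarrow\Phi^+\big(f'(t),\dots,f^{(p-2)}(t)\big)\ne0 .
$$
This contradiction proves that $d\ge p-2$.

Finally, by resolution of singularities in dimension three \cite{CP}, every
projective compactification of $\mathbf A^3$ is dominated by a smooth projective
one with strict normal crossings boundary. Pulling back $B$ does not change
$\deg u^\ast B$. Since $3<p-2$ for $p\ge7$, the last assertion follows. \qed

\end{document}
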